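\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{mainaim}[proposition]{Main Goal}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\bT{{\mathbf T}}
\def\bC{{\mathbf C}}
\def\lto{\longrightarrow}
\def\hgt{\operatorname{ht}}
\def\Cat{\operatorname{Cat}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

\title{Finitely presented monoids as test categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a monoid with two generators and five relations which is a strict test category in the sense of Grothendieck. We also prove that no finite monoid is a test category, and that the actions of a finite monoid never realize all simply connected finite complexes. This answers a question of Carcac\'ia-Campos.
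\end{abstract}

\maketitle

\section*{Introduction}

In this paper we study how small a monoid can be if its actions on sets are to model homotopy theory. A right action of a monoid $M$ on a set $S$ has a homotopy quotient $|S|.$ When $M,$ regarded as a category with one object, is a test category in the sense of Grothendieck \cite{Gr, Mal}, the functor $S\mapsto |S|$ identifies the homotopy theory of $M$-sets with that of spaces. The standard test categories, such as the categories of simplices and of cubes, have infinitely many objects. In a test monoid all dimensions have to be encoded in the multiplication.

Let us describe what is known. By a theorem of McDuff \cite{McD}, each connected homotopy type is the classifying space of some monoid. Carcac\'ia-Campos \cite{CC} studies the situation in which the monoid is fixed and only the action varies. That paper obtains a test monoid from self-maps of an infinite set, and it distinguishes the test property from the weaker requirement that every homotopy type be of the form $|S|.$ It leaves open whether a test monoid can be finitely generated, whether it can be finitely presented, and whether it can be finite.

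We answer all three questions. The first two answers are positive. We define an explicit monoid $\bT$ of prefix substitutions of the Cantor set and show that it is a strict test category having a presentation with two generators and five relations (Theorem \ref{main}). Homotopy theory is therefore modelled by sets with two self-maps subject to five equations. The number of generators is the least possible. Moreover, each finitely presented monoid embeds in a strict test monoid with a presentation of this size (Theorem \ref{embedding}).

The proof uses Cartesian monoids, which go back to Scott and Lambek (see \cite{LS, St}). The monoid $\bT$ is a variant, with two constants, of the Thompson--Higman monoids of Birget \cite{Bi}. In the absence of constants, finite generation was studied by Statman \cite{St} and Birget, and finite presentability was proved by de~Witt and Elliott \cite{dWE}. We do not rely on these results. Our argument is based on an endomorphism that is conjugate to its square, a device familiar from the work of Freyd and Heller \cite{FH}. The number of relations is then reduced by interleaving words, in the spirit of Matiyasevich \cite{Mat}.

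The third answer is negative, and it remains so if the test property is replaced by the weaker requirement above. In the last section we show that presheaves on a finite category always miss some tori and some finite complexes of arbitrarily high connectivity (Theorem \ref{finite}). For tori our bound is sharp.

\section{Test categories and Cartesian monoids}

\subsection{Test categories}
Our references for this subsection are \cite{Mal, Ci}. For a small category $A$ we write $BA$ for the realization of its nerve and $\widehat{A}$ for the category of presheaves of sets on $A.$ A presheaf $S$ has a category of elements $A/S,$ and we put
\[
|S|=B(A/S).
\]
A morphism $S\to S'$ is a {\em weak equivalence} if $|S|\to|S'|$ is a homotopy equivalence, and $S$ is {\em aspherical} if $|S|$ is contractible. The presheaf represented by an object $a$ is aspherical, since $A/a$ has a terminal object. A retract of an aspherical presheaf is aspherical.

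The functor $i_A:\widehat{A}\to\Cat$ that takes $S$ to $A/S$ has a right adjoint $i_A^*.$

\begin{definition}
A small category $A$ is a {\em weak test category} if for each small category $C$ the counit $i_Ai_A^*C\to C$ induces a homotopy equivalence of classifying spaces. It is a {\em local test category} if all the categories $A/a$ are weak test categories, and a {\em test category} if it has both properties. A test category is {\em strict} if the product of any two representable presheaves is aspherical.
\end{definition}

In particular, if $A$ is a weak test category, then every CW complex is homotopy equivalent to $|S|$ for some presheaf $S$ on $A.$ We will use two general theorems.

\begin{theorem}[Grothendieck, see {\cite[\S1.6]{Mal}}]\label{criterion}
Let $A$ be a small category such that $BA$ is contractible and the product of any two representable presheaves is aspherical. Suppose there are an aspherical presheaf $I$ and two morphisms from the terminal presheaf to $I$ whose equalizer is empty. Then $A$ is a strict test category.
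\end{theorem}

\begin{theorem}[{\cite[\S4.2]{Ci}}]\label{cisinski}
If $A$ is a test category, then $\widehat{A}$ has a model structure in which the cofibrations are the monomorphisms and the weak equivalences are those defined above. It is Quillen equivalent to the category of simplicial sets.
\end{theorem}

A monoid $M$ will be regarded as a category with one object, the product $fg$ being the composition $f\circ g.$ Presheaves on $M$ are then right $M$-sets, the representable presheaf is $M$ itself, and $|S|$ is the homotopy quotient of $S$ by $M.$ All homomorphisms of monoids preserve the unit.

\subsection{Cartesian monoids}

\begin{definition}
A {\em Cartesian monoid} is a monoid $M$ with two chosen elements $l, r$ such that the map
\[
M\lto M\times M,\qquad f\mapsto (lf,\, rf)
\]
is bijective. The inverse map is written $(f,g)\mapsto\pair{f}{g}.$ An element $c$ of a monoid is a {\em constant} if $cf=c$ for all $f.$
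\end{definition}

Thus $l\pair{f}{g}=f$ and $r\pair{f}{g}=g,$ and an equality in $M$ can be checked after multiplying on the left by $l$ and by $r.$ More generally, $f=g$ as soon as $uf=ug$ for all words $u$ in $l,r$ of some fixed length. A homomorphism of Cartesian monoids that preserves $l$ and $r$ also preserves the pairing.

For example, let $Z$ be an infinite set and let $(l,r):Z\to Z\times Z$ be a bijection. Then the monoid of all maps $Z\to Z$ is Cartesian, and the constant maps are constants.

\begin{proposition}\label{cartesian_test}
A Cartesian monoid with two distinct constants is a strict test category.
\end{proposition}
\begin{proof}
The map $f\mapsto(lf,rf)$ is an isomorphism of right $M$-sets, so $M\times M$ is aspherical. A constant is the same as a morphism from the one-point $M$-set to $M.$ Hence the one-point $M$-set is a retract of $M,$ and $BM$ is contractible. Two distinct constants give two such morphisms with empty equalizer. It remains to apply Theorem \ref{criterion} with $I=M.$
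\end{proof}

\section{Finitely presented test monoids}

\subsection{A monoid of prefix substitutions}
Let $M$ be a Cartesian monoid with constants $c_0, c_1$ such that $lc_i=rc_i=c_i.$ We call an element {\em elementary} if it is equal to $c_0,$ to $c_1,$ or to a possibly empty word in $l,r.$ We say that $f$ has {\em depth at most $n$} if $uf$ is elementary for every word $u$ in $l,r$ of length $n.$ Left multiplication by $l$ or $r$ preserves elementary elements, so the same then holds for all longer words.

\begin{lemma}\label{depth}
The elements of finite depth form a submonoid of $M.$ An element $f$ belongs to it if and only if $lf$ and $rf$ do. In particular, this submonoid is Cartesian.
\end{lemma}
\begin{proof}
Let $f$ and $g$ have depth at most $n$ and $m,$ respectively. Write a word of length $m+n$ as $u'u$ with $u$ of length $n.$ If $uf=c_i,$ then $u'ufg=c_i.$ If $uf$ is a word $v,$ then $u'v$ has length at least $m,$ and $u'ufg=u'vg$ is elementary. So $fg$ has finite depth. The other assertions follow from the definition.
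\end{proof}

Let $\bC$ be the set of infinite sequences of the digits $0,1,$ and put $\bC_+=\bC\sqcup\{*_0,*_1\}.$ Consider the monoid of all maps $\bC_+\to\bC_+$ that fix $*_0$ and $*_1.$ We write these maps on the right, so that $\omega(fg)=(\omega f)g.$ Define four of them by the rules
\[
\omega\, l=0\omega,\qquad \omega\, r=1\omega,\qquad \omega\, c_0=*_0,\qquad \omega\, c_1=*_1\qquad\text{for }\ \omega\in\bC.
\]
The maps $lf$ and $rf$ record the restrictions of $f$ to the two halves $0\bC$ and $1\bC,$ and hence this monoid is Cartesian. The elements $c_0,c_1$ are distinct constants, and $lc_i=rc_i=c_i.$

\begin{definition}
We denote by $\bT$ the submonoid of all maps of finite depth.
\end{definition}

In other words, an element of $\bT$ is given by a finite table. For each binary word $w$ of a fixed length, it either replaces the prefix $w$ by another finite word or sends the whole of $w\bC$ to one of the points $*_0,*_1.$ By Lemma \ref{depth} and Proposition \ref{cartesian_test}, the monoid $\bT$ is a strict test category.

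\begin{mainaim}
To find a finite presentation of $\bT$ with few generators and relations.
\end{mainaim}

Being Cartesian is a condition on all elements of a monoid, and it need not survive the addition of a relation. So we first look for finitely many relations that force it.

\subsection{Relations that force a pairing}

\begin{proposition}\label{equations}
Let $M$ be a monoid generated by a set $\Sigma,$ let $\varphi$ be an endomorphism of $M,$ and let $l,r,s,d\in M.$ Put $\psi(f)=s\varphi(f)s.$ Suppose that
\begin{equation}\label{first}
s^2=1,\qquad ls=r,\qquad rs=l,\qquad ld=rd=1,\qquad \varphi(l)\psi(r)d=1,
\end{equation}
and that for all $f,g\in\Sigma$
\begin{equation}\label{second}
\begin{gathered}
l\varphi(f)=fl,\qquad r\varphi(f)=r,\\
\varphi(f)\psi(g)=\psi(g)\varphi(f),\qquad \varphi(f)\psi(f)d=df.
\end{gathered}
\end{equation}
Then $M$ is Cartesian with respect to $l$ and $r.$
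\end{proposition}
\begin{proof}
Since $s^2=1,$ the map $\psi$ is an endomorphism. The first three identities in (\ref{second}) extend to all $f,g\in M$ by induction on word length. Therefore $\pi(f,g)=\varphi(f)\psi(g)$ is a homomorphism $M\times M\to M.$ The last identity, $\pi(f,f)d=df,$ now extends to all $f$ as well. We also have
\[
l\psi(g)=r\varphi(g)s=rs=l,\qquad r\psi(g)=l\varphi(g)s=gls=gr.
\]
It follows that $l\,\pi(f,g)d=fld=f$ and $r\,\pi(f,g)d=grd=g.$ Conversely,
\[
\pi(lf,rf)d=\pi(l,r)\pi(f,f)d=\pi(l,r)df=f.
\]
Thus $(f,g)\mapsto\pi(f,g)d$ is inverse to $f\mapsto(lf,rf).$
\end{proof}

Any Cartesian monoid $N$ carries such data, namely
\[
\varphi(f)=\pair{fl}{r},\qquad s=\pair{r}{l},\qquad d=\pair{1}{1}.
\]
Here $\varphi$ is an endomorphism, $\psi(g)=\pair{l}{gr},$ and $\varphi(f)\psi(g)=\pair{fl}{gr}.$ This gives (\ref{first}) and (\ref{second}) for all $f,g\in N.$ We will need two more elements,
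\[
a=\pair{\pair{l}{lr}}{rr},\qquad b=\pair{ll}{\pair{rl}{r}}.
\]
They satisfy the equalities
\begin{equation}\label{ab}
lla=l,\quad rla=lr,\quad ra=rr,\qquad lb=ll,\quad lrb=rl,\quad rrb=r,
\end{equation}
from which we deduce that
\begin{equation}\label{conjugate}
ab=ba=1,\qquad \varphi^2(f)=a\varphi(f)b
\end{equation}
for all $f\in N.$ Indeed, left multiplication by $ll,$ $rl,$ $r$ takes both $\varphi^2(f)$ and $a\varphi(f)b$ to $fll,$ $rl,$ $r,$ respectively. This proves the last identity, and for $f=1$ it gives $ab=1.$ Left multiplication by $l,$ $lr,$ $rr$ takes $ba$ to $l,$ $lr,$ $rr,$ so $ba=1.$

In order that $\varphi$ be defined on a monoid given by a presentation, the relations should be stable under all powers of $\varphi.$ The identity (\ref{conjugate}) allows us to stop after the first power.

\begin{construction}\label{constr}
{\rm
Let $N$ be a Cartesian monoid. Take a finite alphabet $G$ with a map $\theta:G\to N.$ We assume that $G$ contains letters $l,r,s,d,a,b$ which go to the elements with the same names. Let $G'=\{g'\mid g\in G\}$ be a second copy of $G,$ and let $F$ be the free monoid on $\Sigma=G\sqcup G'.$ Extend $\theta$ to $F$ and define an endomorphism $\Phi$ of $F$ by the rules
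\[
\theta(g')=\varphi(\theta(g)),\qquad \Phi(g)=g',\qquad \Phi(g')=ag'b\qquad\text{for }\ g\in G.
\]
By (\ref{conjugate}) we have $\theta\Phi=\varphi\theta.$ Consider the identities (\ref{first}), (\ref{second}), and (\ref{conjugate}), with $\Phi$ in place of $\varphi$ and with $f,g$ running over $\Sigma.$ They are finitely many relations between words of $F,$ and all of them hold in $N.$ Let $R$ be any finite set of relations which hold in $N$ and include these. We put
\[
M_R=\big\langle\, \Sigma\ \big|\ R\cup\Phi(R)\,\big\rangle,
\]
where $\Phi(R)$ consists of the relations $\Phi(u)=\Phi(v)$ for all relations $u=v$ from $R.$
}
\end{construction}

\begin{proposition}\label{step}
The finitely presented monoid $M_R$ is Cartesian with respect to $l$ and $r,$ and $\theta$ induces a homomorphism $M_R\to N.$
\end{proposition}
\begin{proof}
The second assertion follows from the equality $\theta\Phi=\varphi\theta.$ Denote by $[w]$ the class of a word $w$ in $M_R.$ Since $[a]$ and $[b]$ are mutually inverse, both maps
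\[
w\mapsto[\Phi^2(w)]\qquad\text{and}\qquad w\mapsto[a\Phi(w)b]
\]
are homomorphisms $F\to M_R.$ They agree on $\Sigma$ by the choice of $R,$ and so they coincide. If $u=v$ is a relation from $R,$ then $[\Phi(u)]=[\Phi(v)]$ by definition, and consequently
\[
[\Phi^2(u)]=[a\Phi(u)b]=[a\Phi(v)b]=[\Phi^2(v)].
\]
Thus $\Phi$ takes each relation from $R\cup\Phi(R)$ to an equality that holds in $M_R.$ It therefore induces an endomorphism of $M_R,$ and this endomorphism satisfies the assumptions of Proposition \ref{equations}.
\end{proof}

\subsection{Two generators and five relations}
The pairing allows us to store many elements in one, and also many relations in one.

\begin{proposition}\label{five}
A Cartesian monoid that is finitely presented as a monoid has a presentation with two generators and five relations.
\end{proposition}
\begin{proof}
Let $g_1,\dots,g_k$ generate such a monoid $M.$ Put
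\[
t=\pair{g_1}{\pair{g_2}{\dots\pair{g_k}{1}\dots}},\qquad x=l,\qquad y=\pair{r}{\pair{1}{t}}.
\]
Then $r=xy,$ $t=rry,$ and $g_i=lr^{i-1}t,$ so $x$ and $y$ generate $M.$ Note also that $xxyy=lry=1.$

Choose words $X$ and $Y$ in the letters $x,y$ which represent $\pair{r}{xl}$ and $\pair{r}{yl},$ respectively. The following four relations hold in $M$:
\begin{equation}\label{four}
xxyy=1,\qquad xX=xY,\qquad xXX=xx,\qquad xXY=yx.
\end{equation}
Let $P$ be the monoid with generators $x,y$ defined by these relations alone. Denote by $\rho$ the word $xX,$ which represents $r$ in $M,$ and by $D$ the word $xyy.$ In $P$ we have
\begin{equation}\label{units}
xD=1,\qquad \rho XDD=xxDD=1.
\end{equation}
Hence $x$ and $\rho$ have right inverses in $P.$ Furthermore, the word $xD$ has length $4,$ while $\rho XDD$ has odd length. By appending copies of these two words, we can bring any word to any sufficiently large length without changing its class in $P.$

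Put $\hat{x}=X$ and $\hat{y}=Y.$ The last three relations in (\ref{four}) say that $x\hat{z}=\rho$ and $\rho\hat{z}=zx$ in $P$ for each letter $z\in\{x,y\}.$ So for any two letters $z,z'$ we obtain
\[
x\,\hat{z}'\hat{z}=zx,\qquad \rho\,\hat{z}'\hat{z}=z'\rho.
\]
For words $u=z_1\cdots z_n$ and $u'=z'_1\cdots z'_n$ of the same length we define the word
\[
u\star u'=\hat{z}'_1\hat{z}_1\cdots\hat{z}'_n\hat{z}_n.
\]
By induction on $n,$ the equalities
\begin{equation}\label{decode}
x\,(u\star u')=ux,\qquad \rho\,(u\star u')=u'\rho
\end{equation}
hold in $P.$ In particular, $u\star u'$ represents $\pair{ul}{u'r}$ in $M.$ This element depends only on the classes of $u$ and $u'$ in $M.$

A finitely presented monoid has a finite presentation on any finite generating set. Thus $M$ is obtained from $P$ by imposing finitely many further relations. Take two of them, $u=v$ and $u'=v'.$ After appending words from (\ref{units}), we may assume that $u,u'$ have equal length and that $v,v'$ have equal length. The relation
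\[
u\star u'=v\star v'
\]
holds in $M.$ If it is imposed on $P,$ then (\ref{decode}) gives $ux=vx$ and $u'\rho=v'\rho.$ Multiplying by the right inverses of $x$ and $\rho,$ we recover $u=v$ and $u'=v'.$ The two relations can therefore be replaced by this one. Repeating the procedure, we arrive at a presentation of $M$ that consists of (\ref{four}) and one more relation.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
The monoid $\bT$ is a strict test category and has a presentation with two generators and five relations.
\end{theorem}
\begin{proof}
We have already seen that $\bT$ is Cartesian and is a strict test category. By Proposition \ref{five}, it suffices to show that it is finitely presented.

Apply Construction \ref{constr} to $N=\bT$ and $G=\{l,r,s,d,a,b,c_0,c_1\}.$ In addition to the required relations, we include in $R$ the relations (\ref{ab}) and
\[
lc_i=rc_i=c_i,\qquad c_iz=c_i\qquad\text{for }\ i=0,1\ \text{ and }\ z\in\Sigma.
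\]
By Proposition \ref{step}, the monoid $M_R$ is Cartesian. The elements $c_0,c_1$ are constants in $M_R,$ and Lemma \ref{depth} applies to it. Let us prove that $\theta:M_R\to\bT$ is an isomorphism.

The image of $\theta$ contains the elementary elements and is closed under the pairing. Since $f=\pair{lf}{rf},$ induction on depth shows that $\theta$ is surjective.

Next we check that every element of $M_R$ has finite depth. The generators $l,r,c_0,c_1$ are elementary. The generators $s,d$ have depth at most $1$ by (\ref{first}), and $a,b$ have depth at most $2$ by (\ref{ab}). For $g\in G$ we have $lg'=gl$ and $rg'=r$ by (\ref{second}), so $g'$ has finite depth by Lemma \ref{depth}. The same lemma extends the claim from the generators to all elements.

Suppose now that $\theta(f)=\theta(g),$ and choose $n$ such that $f$ and $g$ have depth at most $n.$ For each word $u$ in $l,r$ of length $n,$ the elements $uf$ and $ug$ are elementary and have the same image in $\bT.$ The words in $l,r$ and the letters $c_0,c_1$ define pairwise distinct maps of $\bC_+.$ Hence $uf=ug$ in $M_R$ for all such $u.$ As $M_R$ is Cartesian, we conclude that $f=g.$
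\end{proof}

Together with Theorem \ref{cisinski} this gives the following statement.

\begin{corollary}
There are five equations between words in two letters with the following property. The category of sets equipped with two self-maps satisfying these equations has a model structure whose cofibrations are the injections and which is Quillen equivalent to the category of simplicial sets.
\end{corollary}

The same construction produces many other examples.

\begin{theorem}\label{embedding}
Every finitely presented monoid $Q$ embeds in a monoid with two generators and five relations which is a strict test category.
\end{theorem}
\begin{proof}
The monoid $Q$ acts faithfully on the left of the infinite set $Z=Q\times\NN.$ So it is a submonoid of the Cartesian monoid $N$ of all maps $Z\to Z.$ We apply Construction \ref{constr} to $N.$ Let $G$ contain the generators of $Q$ and two letters $c_0,c_1$ that go to distinct constant maps. Let $R$ contain the relations of $Q$ and the relations $c_iz=c_i$ for $z\in\Sigma.$

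The inclusion $Q\to N$ factors through $M_R,$ so $Q$ embeds in $M_R.$ The elements $c_0,c_1$ are constants in $M_R,$ and they are distinct because their images in $N$ are distinct. The theorem now follows from Propositions \ref{step}, \ref{cartesian_test}, and \ref{five}.
\end{proof}

\section{Finite monoids and finite categories}

\subsection{Vanishing of cup products}
For objects $x,y$ of a small category $C$ we write $x\preceq y$ if there is a morphism $x\to y,$ and $x\prec y$ if in addition there is no morphism $y\to x.$ The full subcategories on the equivalence classes of this preorder are the {\em strong components} of $C.$ Denote by $h(C)$ the supremum of the numbers $h$ for which there is a chain $x_1\prec\dots\prec x_h.$ The following lemma is an instance of the Lusternik--Schnirelmann argument.

\begin{lemma}\label{cup}
Suppose that $h(C)\le h.$ Let $u_1,\dots,u_h$ be cohomology classes of $BC$ with coefficients in a commutative ring. If each of them restricts to zero on $BK$ for every strong component $K$ of $C,$ then $u_1\cdots u_h=0.$
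\end{lemma}
\begin{proof}
Let $\lambda(x)$ be the largest number of objects in a strict chain ending at $x.$ Then $\lambda$ is a functor from $C$ to the ordered set $\{1,\dots,h\}.$ A morphism between two objects with the same value of $\lambda$ lies in a strong component. So the fibre $C_k=\lambda^{-1}(k)$ is a disjoint union of strong components, and $u_k$ vanishes on $BC_k.$

The functor $\lambda$ induces a map from $BC$ to the simplex with vertices $1,\dots,h.$ Let $U_k\subset BC$ be the open set on which the $k$-th barycentric coordinate is positive. These sets cover $BC.$ In each simplex of the nerve of $C$ the vertices with $\lambda=k$ span a face, and the linear retractions onto these faces fit together to a deformation retraction of $U_k$ onto $BC_k.$ Therefore $u_k$ comes from $H^*(BC,U_k),$ and the product $u_1\cdots u_h$ comes from $H^*(BC,U_1\cup\dots\cup U_h)=0.$
\end{proof}

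For a nonempty finite category $A$ we define its {\em height} as
\[
\hgt(A)=\max_{a}\, h(A/a).
\]
The height of a finite monoid is the largest number of terms in a strictly increasing chain of principal right ideals.

\begin{theorem}\label{finite}
Let $A$ be a nonempty finite category of height $h.$
\begin{enumerate}
\item[1)] For each presheaf $S$ on $A,$ the product of any $h$ classes in $H^1(|S|,\ZZ)$ is zero. In particular, a torus of dimension at least $h$ is not a homotopy retract of $|S|.$
\item[2)] For each $k\ge 2$ there is a $(k-1)$-connected finite complex which is not a homotopy retract of $|S|$ for any presheaf $S$ on $A.$
\end{enumerate}
\end{theorem}
\begin{proof}
An object $(a,s)$ of $A/S$ gives a functor $A/a\to A/S,$ and every chain of morphisms ending at $(a,s)$ lifts to $A/a.$ The lift of a strict chain is strict. Hence $h(A/S)\le h,$ and Lemma \ref{cup} applies to $C=A/S.$

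Let $m$ be the number of morphisms of $A.$ Each object of $A/S$ is the target of at most $m$ morphisms. So a strong component $K$ of $A/S$ has at most $m$ objects, and its nerve has at most $m^{k+1}$ simplices of dimension $k.$

1) It suffices to show that $H^1(BK,\ZZ)=0.$ A $1$-cocycle is an integer function $\gamma$ on the morphisms of $K$ which is additive under composition. It vanishes on endomorphisms, because a finite submonoid of $\ZZ$ is trivial. Fix an object $x_0,$ and let $e(x)$ be the value of $\gamma$ on a morphism $x_0\to x.$ Composing with a morphism $x\to x_0,$ we see that $e(x)$ does not depend on the choice. The value of $\gamma$ on any morphism $x\to y$ is then $e(y)-e(x),$ so $\gamma$ is a coboundary.

2) Put $n=m^{k+1}+1,$ and take a CW model of $K(\ZZ/2,k)^n$ with finite skeleta. By \cite{Se}, the fundamental classes $\iota_1,\dots,\iota_n$ are algebraically independent in the cohomology with coefficients in $\FF_2.$ Consider the top Dickson invariant
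\[
\delta=\prod_{0\ne\alpha\in\FF_2^n}(\alpha_1\iota_1+\dots+\alpha_n\iota_n).
\]
Let $Y$ be a skeleton whose dimension exceeds the degree of $\delta^h.$ It is a $(k-1)$-connected finite complex, and $\delta^h\ne 0$ on $Y.$

Take any map $|S|\to Y.$ For each strong component $K$ we have $\dim H^k(BK,\FF_2)<n.$ The pullbacks of $\iota_1,\dots,\iota_n$ to $BK$ are therefore linearly dependent, and the pullback of $\delta$ to $BK$ is zero. By Lemma \ref{cup}, the pullback of $\delta^h$ to $|S|$ is zero. So the map $|S|\to Y$ has no section up to homotopy.
\end{proof}

\begin{corollary}\label{no_finite}
No finite category is a weak test category, and no nonempty finite category is a local test category. In particular, no finite monoid is a test category.
\end{corollary}
\begin{proof}
Presheaves on a weak test category realize all homotopy types. This is clearly false for the empty category, and it is false for the other finite categories by Theorem \ref{finite}. For the second assertion, note that the slices of a finite category are finite.
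\end{proof}

\subsection{Sharpness of the bounds}
The estimate for tori in Theorem \ref{finite} cannot be improved.

\begin{proposition}
Let $M_n$ be the monoid of nondecreasing self-maps of the set $[n]=\{0,\dots,n\}.$ Then $\hgt(M_n)=n+1,$ and every simplicial complex $L$ of dimension at most $n$ is homotopy equivalent to $|S|$ for some $M_n$-set $S.$ In particular, this holds for the torus of dimension $n.$
\end{proposition}
\begin{proof}
The ideal $fM_n$ consists of all elements whose image lies in the image of $f.$ Thus principal right ideals correspond to nonempty subsets of $[n],$ and the height is $n+1.$

Choose a total order on the vertices of $L.$ Let $S$ be the set of nondecreasing maps from $[n]$ to the set of vertices whose image is a simplex. For a simplex $\sigma,$ let $S_\sigma\subset S$ consist of the maps with image in $\sigma.$ Since $\sigma$ is a retract of the ordered set $[n],$ the $M_n$-set $S_\sigma$ is a retract of $M_n,$ and so $|S_\sigma|$ is contractible. The subcomplexes $|S_\sigma|$ cover $|S|,$ and $|S_\sigma|\cap|S_\tau|=|S_{\sigma\cap\tau}|.$ This cover has the same nerve as the cover of $L$ by its closed simplices, and in both covers all nonempty finite intersections are contractible. By the nerve theorem, $|S|\simeq L.$
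\end{proof}

Finally, we return to the size of a presentation.

\begin{corollary}
Any presentation of a monoid that is a weak test category has at least two generators and at least two relations.
\end{corollary}
\begin{proof}
Let $M$ be such a monoid. Applying the definition to the terminal category, we see that $BM$ is contractible. So the group $\pi_1(BM),$ which has the same presentation as $M,$ is trivial. A monoid with at most one generator is finite or isomorphic to $\NN.$ The first case is excluded by Corollary \ref{no_finite}, and the second because $\pi_1(B\NN)=\ZZ.$ Passing to the abelianization, we see that a presentation of the trivial group has at least as many relations as generators.
\end{proof}

\begin{remark}{\rm
The least number of generators of a test monoid is thus exactly two. The least number of relations lies between two and five, and we do not know its value.
}
\end{remark}

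\end{document}
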